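\documentclass[11pt]{article}
\usepackage{latexsym,amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\HS}{{\mathbb R}^N_+}
\newcommand{\CHS}{\overline{{\mathbb R}^N_+}}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title{A short proof of the large diffusion limit\\
for the heat equation\\ with a dynamical boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Fila, Ishige and Kawakami on the large
diffusion limit for the heat equation in a half-space with a dynamical boundary
condition. No fixed point argument is used. Scaling removes the diffusion coefficient,
and the estimates follow from one bound on the time derivative of the boundary values.
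The resulting constants do not depend on time.
\end{abstract}
\vspace{10pt}
Keywords: dynamical boundary condition, large diffusion limit, half-space, scaling

\section{Introduction}
This note concerns the behaviour, as $\ep\to0$, of the solution of
\begin{equation}
\label{eq:P}
\left\{
\begin{array}{ll}
\ep\partial_tu_\ep=\Delta u_\ep, & x\in\HS,\ t>0,\vspace{3pt}\\
\partial_tu_\ep=\partial_Nu_\ep, & x\in\partial\HS,\ t>0,\vspace{3pt}\\
u_\ep(x,0)=\varphi(x), & x\in\HS,\vspace{3pt}\\
u_\ep(x,0)=\varphi_b(x'),\qquad & x=(x',0)\in\partial\HS.
\end{array}
\right.
\end{equation}
Here $N\ge2$, $\HS:=\R^{N-1}\times(0,\infty)$, $\partial_N:=\partial/\partial x_N$, and
the data $\varphi$, $\varphi_b$ are bounded and measurable. The formal limit is the
Laplace equation with the same boundary condition and with $\varphi_b$ as its only datum.

Fila, Ishige and Kawakami \cite{FIK} justified this limit. They split $u_\ep$ into a
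part $v_\ep$ that vanishes on the boundary and a harmonic part $w_\ep$, and they solved
an integral system for the pair by a contraction argument. This requires a series of
$\ep$-dependent estimates of singular Duhamel integrals and of their normal derivatives,
followed by a continuation in time. With Lankeit \cite{FIKL} they deduced from those
estimates that the optimal rate is $\ep^{1/2}$. Later Ishige, Katayama and Kawakami
found the fundamental solution of \eqref{eq:P} explicitly \cite{IKK1}, and used kernels
of this kind to study several diffusion limits \cite{IKK2}. Their formula describes the
sum $u_\ep$. The theorem of \cite{FIK} also contains a gradient estimate for $v_\ep$ and
a uniqueness statement for the integral system, and for these we know of no earlier proof
other than the contraction argument. Our aim is a direct proof of the whole theorem.

To state it, let $\Gamma_d(x,t):=(4\pi t)^{-d/2}e^{-|x|^2/4t}$ for $x\in\R^d$, let
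$y_*:=(y',-y_N)$, and put
\begin{align*}
[S_1(t)\phi](x)&:=\int_{\HS}\big(\Gamma_N(x-y,t)-\Gamma_N(x-y_*,t)\big)\phi(y)\,dy,\\
[S_2(t)\psi](x)&:=c_N\int_{\R^{N-1}}
\frac{(x_N+t)\,\psi(y')}{(|x'-y'|^2+(x_N+t)^2)^{N/2}}\,dy',
\end{align*}
where $c_N$ is fixed by $S_2(t)1=1$. Thus $S_1$ is the Dirichlet heat semigroup, and
$S_2(t)\varphi_b$ solves the limit problem. The function $S_2(0)\psi$ is the Poisson
integral of $\psi$; on the boundary it is taken to be $\psi$. Given a function $v$, write
$g(t):=\partial_Nv(\cdot,0,t)$ and
\begin{align*}
&\Phi:=\varphi-S_2(0)\varphi_b,\qquad F_1[\varphi_b](t):=\partial_tS_2(t)\varphi_b,\\
&F_2[v](t):=S_2(0)g(t)+\int_0^t\partial_t\big[S_2(t-s)g(s)\big]\,ds .
\end{align*}
The notion of solution is that of \cite[Definition~1.1]{FIK}.
\begin{definition}
\label{def}
A pair $(v,w)$ with $v,\partial_Nv,w\in C(\CHS\times(0,\infty))$ is a global-in-time
solution if, in $\CHS\times(0,\infty)$,
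\begin{align}
\label{eq:v}
v(t)&=S_1(\ep^{-1}t)\Phi-\int_0^tS_1(\ep^{-1}(t-s))\big(F_1[\varphi_b]+F_2[v]\big)(s)\,ds,\\
\label{eq:w}
w(t)&=S_2(t)\varphi_b+\int_0^tS_2(t-s)g(s)\,ds .
\end{align}
\end{definition}

We write $\|\cdot\|$ for the $L^\infty$ norm, on $\HS$ or on $\R^{N-1}$ as appropriate.
\begin{theorem}
\label{thm}
Let $N\ge2$, $\ep>0$, $\varphi\in L^\infty(\HS)$, $\varphi_b\in L^\infty(\R^{N-1})$ and
$M:=\max\{\|\varphi\|,\|\varphi_b\|\}$. There is exactly one global-in-time solution
$(v_\ep,w_\ep)$ such that
\begin{equation}
\label{eq:class}
\sup_{0<t<T}\Big[\|v_\ep(t)\|+(\ep^{-1}t)^{\frac12}\|\partial_Nv_\ep(t)\|+\|w_\ep(t)\|\Big]<\infty
\quad\mbox{for all }T>0.
\end{equation}
Both $v_\ep$ and $w_\ep$ are bounded and smooth in $\CHS\times(0,\infty)$. There is a
constant $C=C(N)$ such that, for all $t>0$ and $L>0$,
\begin{itemize}
\item[{\rm(a)}] $\|v_\ep(t)\|+(\ep^{-1}t)^{\frac12}\|\partial_Nv_\ep(t)\|+\|w_\ep(t)\|\le CM$;
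\item[{\rm(b)}] $t^{\frac12}\|v_\ep(t)\|_{L^\infty(\R^{N-1}\times(0,L))}\le CML\,\ep^{\frac12}$;
\item[{\rm(c)}] $\|w_\ep(t)-S_2(t)\varphi_b\|\le CM(\ep t)^{\frac12}$.
\end{itemize}
\end{theorem}
This contains \cite[Theorem~1.1]{FIK}. There $\ep<1$, time is restricted in (a)--(c) to a
bounded interval $(0,\tau)$, the constant in (a) depends on $\tau$, and (b) and (c) assert
that the left-hand sides tend to zero uniformly on $(0,\tau)$ as $\ep\to0$.
We also recover \cite[Corollary~1.1]{FIK}, with the rate of \cite{FIKL}.
\begin{corollary}
\label{cor}
The function $u_\ep:=v_\ep+w_\ep$ satisfies the two equations in \eqref{eq:P} classically,
and it attains the initial data at their Lebesgue points. Moreover,
$$
|u_\ep(x,t)-[S_2(t)\varphi_b](x)|\le CM(x_N+t)(\ep/t)^{\frac12},\qquad x\in\CHS,\ t>0.
$$
\end{corollary}

The proof runs as follows. Scaling reduces everything to $\ep=1$. We write down $u$, show
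that $|\partial_tu|\le CM/t$ on the boundary, and define $w$ as the Poisson integral of
the boundary values of $u$. Duhamel's formula for $v=u-w$ on the interval $(t/2,t)$ then
gives (a), and it avoids the initial singularity. Both (b) and (c) follow from (a) in one
line. For uniqueness we apply the boundary operator
$$
D:=\partial_t-\partial_N
$$
in the interior, which leads to a homogeneous Dirichlet problem.

Several ingredients are borrowed. Formula \eqref{eq:u} for $u$, the verification of its
boundary condition, and the fact that its kernel has unit mass are from
\cite[Theorem~1.1]{IKK1}. We reprove them, and we do not need the two-sided kernel bounds
of that paper. Similar kernels occur in \cite{BS}. Using the boundary operator to pass to
a Dirichlet problem is a classical device for the Robin condition, see \cite{CJ}. The
elementary bounds on $F_1$ and $F_2$ in Lemma~\ref{lem:F} and the passage from (a) to (c)
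follow \cite{FIK}. What we add is the route to (a) through scaling and the boundary
estimate \eqref{eq:key}, and the uniqueness argument.

Section~2 contains two lemmata, and Section~3 derives Theorem~\ref{thm} from them.

\section{Preliminaries}
In this section $\ep=1$. The letter $C$ stands for constants that depend only on $N$ and,
where relevant, on the order of differentiation. We call a function on
$\CHS\times(0,\infty)$ \emph{regular} if it is smooth and each of its derivatives, including
the function itself, is bounded on $\CHS\times I$ for every compact $I\subset(0,\infty)$.
Solutions of $\partial_tf=\Delta f$ are called caloric.

We use the following textbook properties of the heat and Poisson kernels
(see \cite{ABR,E}). Those of $S_1$ reduce to the whole space by odd reflection.
\begin{itemize}
\item[(G$_1$)] For bounded $\phi$, the function $S_1(t)\phi$ is regular and caloric, vanishes
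for $x_N=0$, and tends to $\phi$ at Lebesgue points as $t\to0$. Also
$\|S_1(t)\phi\|\le\|\phi\|$ and $\|\partial_NS_1(t)\phi\|\le t^{-1/2}\|\phi\|$.
\item[(G$_2$)] A bounded continuous function on $\CHS\times[0,T]$ that is caloric inside and
vanishes for $t=0$ and for $x_N=0$ is zero. If $v$ is regular and vanishes for $x_N=0$, then
for $0<\delta<t$
$$
v(t)=S_1(t-\delta)v(\delta)+\int_\delta^tS_1(t-s)(\partial_s-\Delta)v(s)\,ds .
$$
\item[(P$_1$)] For bounded $\psi$, the function $[S_2(t)\psi](x)=[S_2(0)\psi](x+te_N)$ is
harmonic in $x\in\HS$, where $e_N=(0,\dots,0,1)$. Also $\|S_2(t)\psi\|\le\|\psi\|$ and
$|\partial_tS_2(t)\psi|\le C(x_N+t)^{-1}\|\psi\|$.
\item[(P$_2$)] For bounded continuous $\psi$, the function $S_2(0)\psi$ is the only bounded
continuous function on $\CHS$ that is harmonic inside and equals $\psi$ on the boundary.
\end{itemize}
Since $D$ is the derivative along the lines on which $x'$ and $x_N+t$ are constant, every
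smooth $f$ satisfies
\begin{equation}
\label{eq:line}
f(x,t)=f(x+(t-\delta)e_N,\delta)+\int_\delta^t(Df)(x+(t-s)e_N,s)\,ds .
\end{equation}

\begin{lemma}
\label{lem:u}
There is a regular caloric function $u$ with $|u|\le M$ and $Du=0$ for $x_N=0$ such that
\begin{equation}
\label{eq:key}
|\partial_tu(x',0,t)|\le CMt^{-1},\qquad x'\in\R^{N-1},\ t>0 .
\end{equation}
As $t\to0$, we have $u(x,t)\to\varphi(x)$ and $u(x',0,t)\to\varphi_b(x')$ at the Lebesgue
points of $\varphi$ and $\varphi_b$, respectively.
\end{lemma}
{\bf Proof.}
Let $k:=-2\partial_N\Gamma_N=(x_N/t)\Gamma_N$. For $x\in\CHS$ and $t>0$ put
$$
A(x,t):=\int_{\R^{N-1}}k(x'-y',x_N,t)\varphi_b(y')\,dy',\qquad
B(x,t):=\int_{\HS}k(x-y_*,t)\varphi(y)\,dy,
$$
and put $A=B=0$ for $t\le0$. Let $\partial=\partial_x^\alpha\partial_t^j$ and
$m=|\alpha|+2j$. Integrating the bound
$|\partial k|\le Ct^{-(N+1+m)/2}e^{-|x|^2/8t}$, we get for $t>0$
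\begin{equation}
\label{eq:AB}
\begin{split}
|\partial A|&\le CMt^{-\frac{m+2}2}e^{-x_N^2/8t}\le CM(x_N^2+t)^{-\frac{m+2}2},\\
|\partial B|&\le CMt^{-\frac{m+1}2}e^{-x_N^2/8t}\le CM(x_N^2+t)^{-\frac{m+1}2}.
\end{split}
\end{equation}
Hence $A$ and $B$ are smooth and caloric where $x_N+t>0$, also across $t=0$, and each of
their derivatives is bounded where $x_N+t\ge\delta>0$. Define
\begin{equation}
\label{eq:u}
u:=S_1(t)\varphi+RA+RB,\qquad Rf(x,t):=\int_0^\infty f(x+\tau e_N,t-\tau)\,d\tau .
\end{equation}
Only $\tau<t$ contributes to the integral, and $x_N+t$ is constant along the path of
integration. So for $f=A,B$ we may differentiate under the integral sign, and $DRf=RDf=f$.
In particular, $u$ is regular and caloric.

For $x_N=0$ and $t>0$ the kernels give $A=0$, $\partial_tS_1(t)\varphi=0$ and
$\partial_NS_1(t)\varphi=B$. Therefore $Du=-B+A+B=0$ on the boundary. There we also have
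$\partial_tRA=\partial_NRA+A=R\partial_NA$, so that $\partial_tu=R(\partial_NA+\partial_tB)$.
By \eqref{eq:AB},
$$
|\partial_tu(x',0,t)|\le CM\int_0^t\frac{d\tau}{(\tau^2+t-\tau)^{3/2}} .
$$
Splitting at $\tau=t/2$, we bound the last integral by
$$
\int_0^\infty\frac{d\tau}{(\tau^2+t/2)^{3/2}}+\int_0^\infty\frac{ds}{(t^2/4+s)^{3/2}}=\frac6t .
$$
This proves \eqref{eq:key}.

Suppose for a moment that $\varphi=\varphi_b=1$. Let
$E:=1-S_1(t)1=2\int_{x_N}^\infty\Gamma_1(r,t)\,dr$, extended by zero for $t\le0$. Then
$A=\partial_tE$ and $B=-\partial_NE$, so $RA+RB=RDE=E$ and $u=1$. All kernels in
\eqref{eq:u} are nonnegative, and hence $|u|\le M$ for general data.

Finally, \eqref{eq:AB} gives $|RB|\le CMt^{1/2}$ and $|RA|\le CMt\,x_N^{-2}$. With (G$_1$)
this yields the initial values in $\HS$. On the boundary,
$$
RA(x',0,t)=\int_0^t\frac{t-s}{s}\,\Gamma_1(t-s,s)\,
\big(\Gamma_{N-1}(\cdot,s)*\varphi_b\big)(x')\,ds .
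$$
The weight $\frac{t-s}{s}\Gamma_1(t-s,s)$ is nonnegative, and by the case
$\varphi=\varphi_b=1$ its integral over $(0,t)$ is $1-O(t^{1/2})$. Thus
$u(x',0,t)\to\varphi_b(x')$ at every Lebesgue point of $\varphi_b$.
$\Box$\vspace{5pt}

The second lemma checks that the integrals in Definition~\ref{def} converge.
\begin{lemma}
\label{lem:F}
Suppose that $g=\partial_Nv|_{x_N=0}$ is continuous and $\|g(t)\|\le Kt^{-1/2}$ on $(0,T)$.
Let $w$ be given by \eqref{eq:w}. Then, in $\HS\times(0,T)$, the function $w$ is harmonic
in $x$ and
\begin{equation}
\label{eq:wt}
\partial_tw=F_1[\varphi_b]+F_2[v],\qquad Dw=S_2(0)g(t).
\end{equation}
Moreover, for $0<s<t<T$,
\begin{equation}
\label{eq:F}
\begin{split}
\big\|S_1(t-s)|F_1[\varphi_b](s)|\big\|&\le C\|\varphi_b\|\,s^{-\frac12}(t-s)^{-\frac14},\\
\big\|S_1(t-s)|F_2[v](s)|\big\|&\le CK\big(s^{-\frac12}+(t-s)^{-\frac14}\big).
\end{split}
\end{equation}
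\end{lemma}
{\bf Proof.}
For $x_N>0$ we may differentiate \eqref{eq:w}, and (P$_1$) gives the harmonicity and
\eqref{eq:wt}. By (P$_1$) and $(x_N+s)^{-1}\le(x_Ns)^{-1/2}$,
$$
|F_1[\varphi_b](x,s)|\le C\|\varphi_b\|(x_Ns)^{-\frac12},\qquad
|F_2[v](x,s)|\le CK\big(s^{-\frac12}+x_N^{-\frac12}\big).
$$
Splitting at $r=t^{1/2}$ shows that $\int_0^\infty\Gamma_1(x_N-r,t)r^{-1/2}\,dr\le2t^{-1/4}$,
and \eqref{eq:F} follows.
$\Box$

\section{Proof of Theorem~\ref{thm}}
{\bf Step 1. Reduction to $\ep=1$.}
With $\phi^\ep(x):=\phi(\ep x)$ we have
$$
S_1(\ep^{-1}t)\phi^\ep=(S_1(\ep t)\phi)^\ep,\qquad S_2(t)\psi^\ep=(S_2(\ep t)\psi)^\ep .
$$
Substitute $(v_\ep,w_\ep)(x,t)=(v,w)(\ep x,\ep t)$. Each of $g$, $F_1$, $F_2$ acquires a
factor $\ep$, which is absorbed by $ds$ in \eqref{eq:v} and \eqref{eq:w}. So $(v_\ep,w_\ep)$ is
a solution if and only if $(v,w)$ is a solution for $\ep=1$ with data
$\varphi(\cdot/\ep)$, $\varphi_b(\cdot/\ep)$. These data have the same $M$, and
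$$
(\ep^{-1}t)^{\frac12}\|\partial_Nv_\ep(t)\|=(\ep t)^{\frac12}\|(\partial_Nv)(\ep t)\| .
$$
It therefore suffices to prove existence, smoothness, uniqueness and (a) for $\ep=1$, which
we assume in Steps 2--4.
\vspace{5pt}

\noindent
{\bf Step 2. Smoothness and (a).}
Take $u$ from Lemma~\ref{lem:u} and put
$$
b(t):=u(\cdot,0,t),\qquad w(t):=S_2(0)b(t),\qquad v:=u-w .
$$
The derivatives of $w$ in $(x',t)$ are the Poisson integrals of those of $b$. Normal
derivatives of even order reduce to these by $\Delta w=0$. Those of odd order are controlled
by the inequality $\sup|f'|\le2\sup|f|+\sup|f''|$ on a half-line. Hence $w$ and $v$ are
regular. By Lemma~\ref{lem:u} and (P$_1$),
$$
\|w(t)\|\le M,\qquad\|v(t)\|\le2M,\qquad\|\partial_tw(t)\|\le CMt^{-1}.
$$
Since $v=0$ for $x_N=0$ and $(\partial_t-\Delta)v=-\partial_tw$, property (G$_2$) gives
\begin{equation}
\label{eq:duh}
v(t)=S_1(t-\delta)v(\delta)-\int_\delta^tS_1(t-s)\partial_sw(s)\,ds,\qquad0<\delta<t .
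\end{equation}
Choosing $\delta=t/2$ and using (G$_1$), we find
$$
\|\partial_Nv(t)\|\le2M(t/2)^{-\frac12}+CM\int_{t/2}^t(t-s)^{-\frac12}s^{-1}\,ds\le CMt^{-\frac12}.
$$
This is (a), and it implies \eqref{eq:class}.
\vspace{5pt}

\noindent
{\bf Step 3. The pair $(v,w)$ is a solution.}
For each $t$ the function $Dw$ is bounded and harmonic, with boundary values $Du-Dv=g$.
So $Dw=S_2(0)g(t)$ by (P$_2$), and \eqref{eq:line} becomes
$$
w(t)=S_2(t-\delta)b(\delta)+\int_\delta^tS_2(t-s)g(s)\,ds .
$$
As $\delta\to0$, Lemma~\ref{lem:u} shows that $b(\delta)\to\varphi_b$, and then that
$v(\delta)\to\Phi$, boundedly and almost everywhere. Since $\|g(s)\|\le CMs^{-1/2}$, dominated
convergence gives \eqref{eq:w}. Now Lemma~\ref{lem:F} applies, and \eqref{eq:wt} and
\eqref{eq:F} allow us to let $\delta\to0$ in \eqref{eq:duh}. The result is \eqref{eq:v}.
\vspace{5pt}

\noindent
{\bf Step 4. Uniqueness.}
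By linearity, it is enough to show that a solution $(v,w)$ with zero data that satisfies
\eqref{eq:class} vanishes. By \eqref{eq:v}, \eqref{eq:w} and \eqref{eq:F}, we have $v=0$ for
$x_N=0$, and $\|v(t)\|+\|w(t)\|\to0$ as $t\to0$. By \eqref{eq:wt}, equation \eqref{eq:v} is
the absolutely convergent Duhamel integral with source $-\partial_tw$. Hence
$(\partial_t-\Delta)v=-\partial_tw$ in the sense of distributions. As $w$ is harmonic,
$u:=v+w$, extended by zero for $t\le0$, is a continuous distributional solution of the heat
equation in $\HS\times\R$. It is therefore smooth there, and
$$
Z(t):=\int_0^tDu(s)\,ds
$$
is caloric. The second identity in \eqref{eq:wt} gives
$$
Z(t)=v(t)+\int_0^t\big(S_2(0)g(s)-\partial_Nv(s)\big)\,ds .
$$
For $s<T$ the integrand is continuous on $\CHS$, vanishes for $x_N=0$, and is uniformly
$O(s^{-1/2})$ by \eqref{eq:class}. So $Z$ is bounded and continuous on $\CHS\times[0,T]$ for
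every $T$, and it vanishes for $t=0$ and for $x_N=0$. By (G$_2$), $Z=0$. Thus $Du=0$, and
\eqref{eq:line} with $\delta=0$ gives $u=0$. In particular $w=-v=0$ on the boundary. By
(P$_2$) we conclude that $w=0$, and then $v=0$.
\vspace{5pt}

\noindent
{\bf Step 5. Assertions (b) and (c).}
Let $\ep>0$ be arbitrary. Since $v_\ep$ vanishes on the boundary, (a) gives
\begin{equation}
\label{eq:b}
|v_\ep(x,t)|\le x_N\|\partial_Nv_\ep(t)\|\le CMx_N(\ep/t)^{\frac12},
\end{equation}
which implies (b). By \eqref{eq:w}, (P$_1$) and (a),
$$
\|w_\ep(t)-S_2(t)\varphi_b\|\le\int_0^t\|\partial_Nv_\ep(s)\|\,ds\le CM(\ep t)^{\frac12},
$$
which is (c).
$\Box$\vspace{5pt}

\noindent
{\bf Proof of Corollary~\ref{cor}.}
We have $u_\ep(x,t)=u(\ep x,\ep t)$, where $u$ is the function of Lemma~\ref{lem:u} for the
rescaled data. This gives the first assertion. Adding \eqref{eq:b} and (c) gives the second.
$\Box$

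\begin{thebibliography}{9}
\bibitem{ABR}
S. Axler, P. Bourdon and W. Ramey, {\it Harmonic Function Theory}, 2nd ed., Springer,
New York, 2001.

\bibitem{BS}
G. I. Bizhanova and V. A. Solonnikov, On some model problems for second-order parabolic
equations with time derivative in the boundary conditions, St. Petersburg Math. J. {\bf 6}
(1995).

\bibitem{CJ}
H. S. Carslaw and J. C. Jaeger, {\it Conduction of Heat in Solids}, 2nd ed., Clarendon Press,
Oxford, 1959.

\bibitem{E}
L. C. Evans, {\it Partial Differential Equations}, 2nd ed., Amer. Math. Soc., Providence, 2010.

\bibitem{FIK}
M. Fila, K. Ishige and T. Kawakami, The large diffusion limit for the heat equation with a
dynamical boundary condition, Commun. Contemp. Math. {\bf 23} (2021); arXiv:1806.06308.

\bibitem{FIKL}
M. Fila, K. Ishige, T. Kawakami and J. Lankeit, Rate of convergence in the large diffusion
limit for the heat equation with a dynamical boundary condition, Asymptot. Anal. {\bf 114}
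(2019); arXiv:1901.00017.

\bibitem{IKK1}
K. Ishige, S. Katayama and T. Kawakami, Fundamental solution to the heat equation with a
dynamical boundary condition, arXiv:2410.08430.

\bibitem{IKK2}
K. Ishige, S. Katayama and T. Kawakami, Fundamental solution and diffusion limits for the heat
equation in a half-space with a diffusive dynamical boundary condition, arXiv:2604.00497.
\end{thebibliography}
\end{document}
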